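\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\tH}{\widetilde H}
\newcommand{\tp}{\widetilde\psi}

\begin{document}

\title{The Aharonov-Bohm Ansatz for Gaussian Wave Packets. Optimal Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the error of the Aharonov-Bohm Ansatz for a gaussian wave packet that crosses an impenetrable toroidal magnet of rectangular cross section. Both the time-uniform error in the wave function and the error in the scattering operator lie between two multiples of $e^{-\lambda/2}$, where $\lambda$ is the smaller root of an explicit quadratic equation. This holds for every velocity, every flux and every width of the packet up to the radius of the hole, with constants that depend only on the shape of the magnet. We also give bounds with numerical constants. Under the conditions of the Tonomura et al. experiments they improve the bound of Ballesteros and Weder for every width covered by their theorem. That bound never falls below $10^{-100}$, whereas at the best width and $150$ keV the true error is below $10^{-600000}$.
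\end{abstract}

\section{Introduction}

Aharonov and Bohm \cite{ab} predicted that a magnetic flux changes the phase of an electron that never enters the field. They approximated the wave function by the free one multiplied by a gauge factor. Tonomura et al. \cite{t1,t2} observed the phase shift using small toroidal magnets.

The rigorous theory for such magnets is due to Ballesteros and Weder, who built on the method of Enss and Weder \cite{ew}. In \cite{bw1} they found the high-velocity limit of the scattering operator, with an error of order $1/v$. In \cite{bw2}, which is the closest work to ours, they obtained an explicit and time-uniform error bound for gaussian packets. Its proof is computer assisted and applies to two magnets and three velocities. In \cite{bw3} they treated general magnets and packets, with an error of order $v^{-\rho}$, $\rho<1$. Eskin \cite{es} gave a proof of the effect that does not use scattering theory. The error estimates in these works are upper bounds. In this paper we find the true size of the error that is estimated in \cite{bw2}.

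\subsection{The Magnet and the Experimental Data}

We write $x=(x',z)\in\R^2\times\R$ and $\rho=|x'|$. The magnet and its exterior are
$$
K=\{a\le\rho\le b,\ |z|\le h\},\qquad \Omega=\R^3\setminus K,\qquad 0<a<b,\quad h>0 .
$$
An electron of mass $M$ and speed $v$ has wave number $k=Mv/\hbar$. By the \emph{experimental data} we mean the values used in \cite{bw2}:
\begin{gather*}
h=10^{-6}\,{\rm cm},\qquad a\in\{1.5,\,1.75\}\times10^{-4}\,{\rm cm},\qquad b=a+10^{-4}\,{\rm cm},\\
k\in\{1.4491,\,1.6201,\,1.9842\}\times10^{10}\,{\rm cm}^{-1}.
\end{gather*}
Our $a,b,h,k$ are denoted there by $\tilde r_1,\tilde r_2,\tilde h,mv$.

\subsection{The Exact Solution and the Ansatz}

We use the model of \cite{bw2}, in units where $\hbar=M=1$. The potential $A$ is $C^1$, is supported in the convex hull of $K$, and has zero curl in $\Omega$. The flux $\Phi$ is its integral along the $z$ axis. Let $H_0=-\Delta/2$ in $L^2(\R^3)$, and let $H=(-i\nabla-A)^2/2$ in $L^2(\Omega)$, with form domain $H^1_0(\Omega)$. The wave operators $W_\pm=\mbox{s-}\lim_{t\to\pm\infty}e^{itH}1_\Omega e^{-itH_0}$ exist and are isometric \cite{bw1,bw2}. The scattering operator is $S=W_+^*W_-$.

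Off the surface $\Sigma=\{z=0,\ \rho>b\}$ we have $A=\nabla\vartheta$ in $\Omega$, where $\vartheta=0$ for $z<-h$ and $\vartheta=\Phi$ for $z>h$. For
$$
\varphi(x)=(\pi\sigma^2)^{-3/4}e^{ikz-|x|^2/2\sigma^2}
$$
the free packet, the exact solution and the Ansatz are
$$
\psi_0=e^{-itH_0}\varphi,\qquad \psi=e^{-itH}W_-\varphi,\qquad \psi_{AB}=e^{i\vartheta}\psi_0 .
$$
We study the two errors
$$
\E=\sup_{t\in\R}\|\psi(t)-\psi_{AB}(t)\|_{L^2(\Omega)},\qquad \E_S=\|S\varphi-e^{i\Phi}\varphi\| .
$$
Theorem 1.1 of \cite{bw2} states that, for the experimental data and $4.5/k\le\sigma\le a/2$,
\begin{equation}\label{old}
\E,\ \E_S\le 7e^{-(0.98a)^2/2\sigma^2}+177000\,e^{-\frac{33}{34}k^2\sigma^2/2}+10^{-100}.
\end{equation}

\subsection{The Main Results}

Let $\lambda$ be the smaller root of
\begin{equation}\label{lam}
\lambda^2-\Big(k^2\sigma^2+\frac{a^2+h^2}{\sigma^2}\Big)\lambda+k^2a^2=0 .
\end{equation}

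\begin{theorem}[Optimal error bound]\label{main}
There are constants $c,C>0$, depending only on $b/a$ and $h/a$, such that for every potential $A$ as above, every $k>0$ and every $0<\sigma\le a$,
$$
c\,e^{-\lambda/2}\le \E_S\le 2\E\le C\,e^{-\lambda/2}.
$$
\end{theorem}

We do not compute $c$ and $C$, and $c$ comes from a compactness argument. The next theorem supplies numerical constants.

\begin{theorem}[Explicit error bounds]\label{expl}
\mbox{}
\begin{enumerate}
\item For all $a,b,h,A,k$ and $\sigma$,
$$\E,\ \E_S\le \B(\lambda):=7(1+\lambda)^{5/4}e^{-\lambda/2}.$$
\item For the experimental data and $a/22\le\sigma\le a/2$, we have $\E,\ \E_S\le 5.2\,e^{-a^2/2\sigma^2}$.
\item For the experimental data and $4.5/k\le\sigma\le a/2$, we have $\E\ge10^{-15}e^{-\lambda/2}$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 together improve (\ref{old}) on its whole range, as we check in Section \ref{phys}.

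Like \cite{ew,bw2}, we compare $\psi$ with a cut-off free solution by Duhamel's formula. For Theorem \ref{expl} we let the cutoff move and spread with the packet. This is suggested by the lens transform \cite{ni}, which turns $\psi_0$ into the ground state of an oscillator. To remove the power of $\lambda$ we reflect the packet in the wall of the hole, so that the main part of the error is produced near two edges of the magnet. There we use a resolvent estimate of Agmon-H\"ormander type \cite{ah}, which we derive from the generator of dilations, as in Mourre's theory \cite{mo}. For related estimates outside polygons see \cite{bmw}.

The lower bound is delicate because the wave that reaches the magnet can be evanescent, and we must show that it still radiates. We use the principle of Levinson and Beurling that a nonzero function with a spectral gap cannot decay exponentially on a half-line \cite{ko}, and we prove the case that we need. The theorem that corners always scatter \cite{bps}, and its quantitative form \cite{bl}, are results of a similar nature for penetrable bodies at a fixed frequency.

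Section \ref{not} contains notation and basic identities. Theorem \ref{expl} is proved in Section \ref{time}. The upper and lower bounds of Theorem \ref{main} are proved in Sections \ref{upper} and \ref{lower}. Section \ref{phys} interprets the exponent and gives numerical values, and Section \ref{conc} concludes. Two appendices contain the estimates for the free packet and for the resolvent.

\section{Notations and Definitions}\label{not}

Put $N=e^{-\lambda/2}$, $L=i\partial_t+\Delta/2$, and $Z=\{\rho\ge a,\ |z|\le h\}$. The set $Z$ contains $K$ and $\Sigma$. Let
$$
\tau=\sigma^2+it,\qquad w=|\tau|/\sigma,\qquad Y=(x-kte_3)/w,\qquad R^2=\rho^2+(z-ik\sigma^2)^2 .
$$
Here $R$ is the distance to a complex source point, as in \cite{de}. The free packet satisfies
\begin{gather}
\psi_0={\rm const}\cdot\tau^{-3/2}e^{-R^2/2\tau},\qquad |\psi_0|^2=\pi^{-3/2}w^{-3}e^{-|Y|^2},\label{free}\\
\nabla\psi_0=(ike_3-wY/\tau)\psi_0,\qquad \int_\R w^{-2}\,dt=\pi.\label{free2}
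\end{gather}

\begin{lemma}\label{expo}
Let $q=(k^2-\lambda/\sigma^2)^{1/2}$ and $t_*=kh/q^2$. Then
\begin{equation}\label{size}
\lambda<\frac{a^2}{\sigma^2},\quad \lambda\le\frac{k^2\sigma^2a^2}{a^2+h^2},\quad
\frac1\lambda\le\frac{\sigma^2}{a^2}+\frac{a^2+h^2}{k^2\sigma^2a^2},\quad h\le kt_*\le h+\frac{a^2}h,
\end{equation}
\begin{equation}\label{square}
\frac{a^2+(k|t|-h)^2}{w^2}=\lambda+\frac{q^2(|t|-t_*)^2}{w^2}.
\end{equation}
Moreover, $|Y|^2\ge\lambda$ on $Z$ at all times. At $(\rho,z,t)=(a,\pm h,\pm t_*)$ we have $|Y|^2=\lambda$ and $R^2=-q^2\tau^2$.
\end{lemma}

\begin{proof}
The polynomial in (\ref{lam}) is positive at $0$ and negative at $a^2/\sigma^2$ and at $k^2\sigma^2$. So $0<\lambda<a^2/\sigma^2$ and $q>0$. Equation (\ref{lam}) can be written as $q^2(a^2+h^2-\lambda\sigma^2)=k^2h^2$. Hence $k^2h^2/(a^2+h^2)\le q^2\le k^2$, which gives the second and fourth statements of (\ref{size}). The third holds because the larger root, $k^2a^2/\lambda$, is less than the sum of the roots.

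Since $q^2t_*=kh$ and $q^2t_*^2=a^2+h^2-\lambda\sigma^2$, both (\ref{square}) and $R^2=-q^2\tau^2$ follow by expanding. For $k|t|\ge h$ the minimum of $|Y|^2$ on $Z$ is (\ref{square}). For $k|t|\le h$ it is $a^2/w^2$, which is at least its value at $k|t|=h$.
\end{proof}

We set $\tp=e^{-i\vartheta}\psi$, $\tH=e^{-i\vartheta}He^{i\vartheta}$ and $d(t)=\|\tp(t)-\psi_0(t)\|_{L^2(\Omega)}$, so that $\E=\sup d$. The operator $\tH$ is $-\Delta/2$ in $\Omega\setminus\Sigma$, with the Dirichlet condition on $\partial K$ and a phase jump $e^{-i\Phi}$ across $\Sigma$. It commutes with rotations about the $z$ axis. Its domain contains every $u\in H_0^1(\Omega)$ that vanishes on $Z$ and has $\Delta u\in L^2(\Omega)$. For a $C^1$ family of such functions, Duhamel's formula gives
\begin{equation}\label{duh}
\|\tp(t_2)-u(t_2)\|\le\|\tp(t_1)-u(t_1)\|+\int_{t_1}^{t_2}\|Lu\|\,dt .
\end{equation}

As $W_+^*W_+=1$, we have
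\begin{equation}\label{ES}
\E_S\le\|W_-\varphi-e^{i\Phi}W_+\varphi\|=\lim_{t\to\infty}\|\psi(t)-e^{i\Phi}\psi_0(t)\|\le2\E .
\end{equation}
To see the last inequality, note that $\lim_{t\to\infty}\|(e^{i\vartheta}-e^{i\Phi})\psi_0\|$ and $\lim_{t\to-\infty}d(t)$ both equal $|e^{i\Phi}-1|\,\|1_{p_3<0}\hat\varphi\|$.

The lower bounds use the half-space under the magnet. Let $y=-h-z$ and $\Omega_-=\{y>0\}$. The lower face of the magnet is $\mathcal F=\{y=0,\ a<\rho<b\}$. Suppose that $V(t)\in H^2(\Omega_-)$ vanishes at $y=0$, and that $f=\partial_yV|_{y=0}$ vanishes outside $\mathcal F$. Extended by zero, $V$ has distributional Laplacian $1_{\Omega_-}\Delta V+f\delta(y)$. The second term is supported in $K$, so $V(t)\in D(H)$. Applying self-adjointness to $\psi$ and Green's formula to $\psi_0$, we find
\begin{equation}\label{green}
\frac d{dt}\langle V,\psi-\psi_0\rangle_{\Omega_-}=i\langle LV,\psi-\psi_0\rangle_{\Omega_-}-\frac i2\int_{\mathcal F}\bar f\psi_0\,dx'.
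\end{equation}
Since $\vartheta=0$ in $\Omega_-$, the norm of $\psi-\psi_0$ there is at most $\E$.

\section{Time Evolution of the Wave Packet. Explicit Estimates}\label{time}

\subsection{Cutoff Functions that Follow the Packet}

Let $s_3=|Y|^2$ and $s_2=\rho^2/w^2$. For $\mu>0$ let $\theta(s)=(1+\mu-s)e^{s-\mu}$ if $s\le\mu$, and $\theta(s)=1$ if $s\ge\mu$. This function is $C^{1,1}$. For $n=2,3$ define
$$
u_n=(1-\theta(s_n))\psi_0,\qquad B_2=e^{-\mu/2},\qquad B_3=(4\mu/\pi)^{1/4}e^{-\mu/2}.
$$

\begin{lemma}\label{cut}
If $\mu\ge5/2$, then $\|\psi_0-u_n\|\le\frac52B_n$ and $\|Lu_n\|\le2\mu B_n/w^2$ at all times.
\end{lemma}

\begin{proof}
The velocity field $\nabla\arg\psi_0=ke_3+w'Y$ leaves $Y$ constant. Hence the imaginary terms cancel in $L(\theta\psi_0)/\psi_0$. With $s=s_n$ and $j=\mu-s$ we get
$$
L(\theta\psi_0)=w^{-2}\big(2s\theta''+(n-2s)\theta'\big)\psi_0
=w^{-2}\,1_{j>0}\,\big((n+2)j-2\mu\big)e^{-j}\psi_0 .
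$$
Under $|\psi_0|^2dx$ the variable $s_2$ has density $e^{-s}$, and $s_3$ has density $2(s/\pi)^{1/2}e^{-s}$. For $s\le\mu$ these are at most $B_n^2e^j$. The second estimate now follows from
$$
\int_0^\infty\big((n+2)j-2\mu\big)^2e^{-j}dj=4\mu^2-4(n+2)\mu+2(n+2)^2\le4\mu^2 .
$$
The set $s\ge\mu$ has probability at most $(1+1/2\mu)B_n^2$, and $\int_0^\infty(1+j)^2e^{-j}dj=5$. So $\|\theta\psi_0\|^2\le6.2B_n^2$.
\end{proof}

\subsection{The Incoming and the Outgoing Wave Packet}

\begin{lemma}\label{inout}
Let $5/2\le\mu<k^2\sigma^2$ and $T\ge0$. Suppose that $|Y|^2\ge\mu$ on $Z$ whenever $|t|\ge T$. Then
$$
\sup_{t\le-T}d(t)\le\B(\mu),\qquad \max\Big(\sup_{t\ge T}d(t),\ \E_S\Big)\le d(T)+\B(\mu).
$$
If $T=0$, then $\E,\ \E_S\le\B(\mu)$.
\end{lemma}

\begin{proof}
For $|t|\ge T$ the function $u_3$ vanishes on $Z$, so (\ref{duh}) applies to it. Its support is the ball with center $kte_3$ and radius $\sqrt\mu\,w$. Since $\mu<k^2\sigma^2$, this ball lies in $z<-h$ as $t\to-\infty$, and in $z>h$ as $t\to\infty$. By Lemma \ref{cut} and (\ref{ES}),
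$$
\limsup_{t\to-\infty}\|\tp-u_3\|\le\tfrac52B_3,\qquad \E_S\le\limsup_{t\to\infty}\|\tp-u_3\|+\tfrac52B_3 .
$$
Also, $d(t)$ and $\|\tp-u_3\|$ differ by at most $\frac52B_3$, and $\int_\R\|Lu_3\|\,dt\le2\pi\mu B_3$. Apply (\ref{duh}) on $(-\infty,-T]$ and on $[T,\infty)$, or on $\R$ if $T=0$. All the claims follow, because $(5+2\pi\mu)B_3\le\B(\mu)$.
\end{proof}

Taking $T=0$ and $\mu=\lambda$ proves part 1 of Theorem \ref{expl} for $\lambda\ge5/2$. For smaller $\lambda$ we have $\B(\lambda)>2$, and there is nothing to prove.

\subsection{Estimates for the Experimental Data}

\begin{proof}[Proof of Theorem \ref{expl}, part 2]
Let $T=(h+7\sigma)/k$. For $\sigma\ge a/22$ the data give $T\ge t_*$ and $T/\sigma^2\le7.4\times10^{-5}$. Thus $w(T)^2\le(1+10^{-8})\sigma^2$. The right side of (\ref{square}) increases with $|t|$ for $|t|\ge t_*$. So Lemma \ref{inout} applies with $a^2/\sigma^2+48$ in place of $\mu$.

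For $|t|\le T$ use $u_2$ with $\mu=a^2/w(T)^2\in[3.9,484]$. It vanishes for $\rho\ge a$. By (\ref{duh}) and Lemma \ref{cut},
$$
d(t)\le d(-T)+(5+4\mu T/\sigma^2)e^{-\mu/2}\le d(-T)+5.15\,e^{-a^2/2\sigma^2}.
$$
Finally, $2\B(a^2/\sigma^2+48)\le10^{-5}e^{-a^2/2\sigma^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expl}, part 3]
Let $\delta=h/(4ka)$ and $g(s)=1_{[0,1]}(s)\sin^2\pi s$. In (\ref{green}) take
$$
f=g\big(-(t+t_*)/\delta^2\big)\,g\big((\rho-a)/\delta\big),\qquad V=y(1-y/\delta)_+^2f .
$$
The derivatives in $t,\rho,y$ contribute at most $0.47/\delta$, $1.47/\delta$ and $2/\delta$ to $|LV|$. Therefore $\int\|LV\|dt\le4\delta^2(2\pi(a+\delta))^{1/2}$.

On the support of $f$ we have $|\tau|\ge\max(h/k,\sigma^2)$. So (\ref{free}) gives $|\partial_\rho\log\psi_0|\le(a+\delta)k/h$ and $|\partial_t\log\psi_0|\le k^2a^2/h^2$ there. Let $\psi_*$ be the value of $\psi_0$ at $(\rho,z,t)=(a,-h,-t_*)$. Then $|\log(\psi_0/\psi_*)|\le1/2$ on the support of $f$, and hence ${\rm Re}(\psi_0/\psi_*)\ge1/2$. Since $\iint f\ge\pi a\delta^3/2$, integration of (\ref{green}) in time yields
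$$
\frac{\pi a\delta^3}8|\psi_*|\le4\delta^2\big(2\pi(a+\delta)\big)^{1/2}\,\E .
$$
As $|\psi_*|=\pi^{-3/4}w(t_*)^{-3/2}N$, we obtain $\E\ge\delta a^{1/2}w(t_*)^{-3/2}N/61$. By (\ref{size}) and (\ref{square}), $\lambda\ge3.99$ and $\lambda w(t_*)^2\le a^2(1+a^2/h^2)$, so that $w(t_*)\le88a$. Together with $\delta/a\ge4\times10^{-10}$, this proves the claim.
\end{proof}

\section{The Interacting Wave Packet. The Sharp Upper Bound}\label{upper}

By scaling we take $a=1$ in this section, in Section \ref{lower} and in the appendices. Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $b$ and $h$. Since $\E\le2$, we may assume here that $\lambda$ is large. We call a quantity \emph{negligible} if it is $O(e^{-(1+\varepsilon)\lambda/2})$ for some $\varepsilon=\varepsilon(b,h)>0$. Put
$$
\ell=1/\lambda,\qquad T=2t_*,\qquad m=1+r/\ell,
$$
where $r$ is the distance to the two circles $\rho=1$, $z=\pm h$. Lemma \ref{expo} gives $k\ell\ge1$, $q\asymp k$ and $T\asymp1/k$.

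The next theorem contains the upper bound of Theorem \ref{main}. Its second estimate is needed for the lower bound.

\begin{theorem}\label{up}
For large $\lambda$,
$$
\E\lesssim N,\qquad \|m^{-1}(\psi-\psi_0)\|_{L^2([-T,T]\times\Omega_-)}\lesssim(\ell/k)^{1/2}N .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{gauss}(1) and Lemma \ref{inout}, $d(-T)$ is negligible, and it suffices to bound $d$ on $[-T,T]$.

\emph{The approximate solution.} Fix a smooth function $\alpha_0$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Let
$$
\alpha=\alpha_0\Big(\frac{\rho-1}\ell\Big),\qquad \beta_1=\alpha_0\Big(\frac{h-\ell-|z|}\ell\Big),\qquad \beta_2=\alpha_0\Big(\frac{h-|z|}\ell\Big).
$$
For axially symmetric $u$ define
$$
(\mathcal Ru)(\rho,z)=\alpha_0(2\rho-2)\,u(2-\rho,z),\qquad
Ju=(1-\alpha\beta_2)u+1_{\rho<1}\,\beta_1(\alpha u-\mathcal Ru).
$$
The function $J\psi_0$ is smooth in $\Omega$ and vanishes on $Z$, including the wall $\rho=1$, $|z|\le h$. It belongs to $D(\tH)$. Its residual in $\Omega$ is
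$$
F=(i\partial_t-\tH)J\psi_0=\tfrac12(\Delta J-J\Delta)\psi_0 .
$$
Write $F=F_0+F_1$, where $F_0=1_{|z|<h-\ell}F$. We use the notation $\Psi=|\psi_0|+k^{-1}|\nabla\psi_0|$, $Z_\ell$ and $Z_\ell'$ of Appendix A.

For $|z|<h-\ell$ we have $Ju=1_{\rho<1}(u-\mathcal Ru)$. The reflection $\rho\mapsto2-\rho$ commutes with $\partial_\rho^2+\partial_z^2$. Hence $\Delta\mathcal R-\mathcal R\Delta$ is of first order with bounded coefficients, and $\|F_0(t)\|\lesssim k\|\Psi(t)\|_{L^2(Z)}$.

The term $F_1$ is supported in the layers $||z|-h|\le\ell$. It is bounded by $C(k/\ell)$ times the sum of $1_{Z_\ell'}\Psi$ and the reflection of this function into $1/2\le\rho\le1$. The weight $m$ is invariant under the reflection.

Let $\|\cdot\|_2$ denote the norm of $L^2([-2T,2T]\times\Omega)$. Lemma \ref{gauss} now gives
\begin{equation}\label{res}
\begin{gathered}
\sup_t\|(1-J)\psi_0\|\lesssim N,\qquad\sup_t\|F_0\|\lesssim kN,\qquad\sup_t\|F\|\lesssim k^2N,\\
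\|mF_1\|_2\lesssim(k/\ell)^{1/2}N .
\end{gathered}
\end{equation}
It also shows that $\|(1-J)\psi_0\|$ and $k^{-1}\|F\|$ are negligible for $|t|\ge T$.

Let $\gamma(t)=\alpha_0(1-|t|/T)$, and let $u$ solve $(i\partial_t-\tH)u=\gamma F$ with $u=0$ for $t\le-2T$. On $[-T,T]$ the function $\tp-J\psi_0+u$ solves the homogeneous equation. Its norm is negligible at $t=-T$, and therefore
\begin{equation}\label{negl}
\sup_{|t|\le T}\|\tp-J\psi_0+u\|\quad\mbox{is negligible.}
\end{equation}

\emph{A weighted estimate.} We claim that
\begin{equation}\label{wt}
\|m^{-1}u\|_2\lesssim(\ell/k)^{1/2}N .
\end{equation}
Let $U(E)$ and $G(E)$ be the Fourier transforms in time of $e^{-kt}u$ and $e^{-kt}\gamma F$. Then $U(E)=(E+ik-\tH)^{-1}G(E)$. Since $e^{-kt}\asymp1$ on $[-2T,2T]$, it suffices by Plancherel's theorem to bound $m^{-1}U$ in $L^2(dE\,dx)$.

Let $I=[c_0^2k^2/4,\,3k^2]$, with $c_0$ as in Lemma \ref{gauss}(4). By Lemma \ref{resolv} and (\ref{res}), the energies in $I$ contribute at most a constant times
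$$
\ell^{1/2}k^{-1}\|F_0\|_2+\ell k^{-1}\|mF_1\|_2\lesssim(\ell/k)^{1/2}N .
$$

Outside $I$ we bound the resolvent by $1/k$. The splitting $\varphi=\varphi^\flat+\varphi^\sharp$ of Lemma \ref{gauss}(4) induces a splitting $F=F^\flat+F^\sharp$. Here $\|F^\sharp(t)\|\lesssim\ell^{-1}\|\nabla\varphi^\sharp\|+\ell^{-2}\|\varphi^\sharp\|$, which is $k$ times a negligible quantity. So $F^\sharp$ contributes $k^{-1/2}$ times a negligible quantity.

The function $F^\flat$ has time spectrum in $[c_0^2k^2/2,\,2k^2]$, and $\sup_t\|F^\flat\|\lesssim k^2N$. As $e^{-kt}\gamma$ is a smooth bump on the scale $1/k$, we can write it as $\gamma_1+\gamma_2$, where $\gamma_1$ has spectrum in $|E|\le c_0^2k^2/4$ and $\|\gamma_2\|_{L^2}\lesssim k^{-2}$. The spectrum of $\gamma_1F^\flat$ lies in $I$. The term $\gamma_2F^\flat$ contributes $O(N/k)$. Since $1/k\le(\ell/k)^{1/2}$, this proves (\ref{wt}).

\emph{Conclusion.} By (\ref{res}) and (\ref{wt}),
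$$
\|u(t)\|^2\le2\int|\langle\gamma F,u\rangle|\,dt\lesssim\|mF_1\|_2\|m^{-1}u\|_2+N\sup_t\|u\|\lesssim N^2+N\sup_t\|u\| .
$$
Thus $\sup_t\|u\|\lesssim N$. With (\ref{res}) and (\ref{negl}) this gives $d\lesssim N$ on $[-T,T]$. In $\Omega_-$ we have $|(1-J)\psi_0|\le C1_{Z_\ell'}\Psi$. So the second estimate follows from (\ref{negl}), (\ref{wt}) and Lemma \ref{gauss}(3).
\end{proof}

\section{The Scattering Operator. The Sharp Lower Bound}\label{lower}

\subsection{Test Functions on the Face of the Magnet}

Let $\kappa\ge\max(k,1)$ be a frequency scale. Let $\chi(E,\xi)$, $\xi\in\R^2$, be smooth, radial in $\xi$, and compactly supported in the region $2E>|\xi|^2$ of propagating waves. For
$$
f(t,x')=\int e^{i(\xi\cdot x'-Et)}\hat f(E,\xi)\,dE\,d\xi\ \in\ C_0^\infty(\R\times\mathcal F)
$$
let $\Pi f$ be obtained by multiplying $\hat f$ by $\chi(E/\kappa^2,\xi/\kappa)$. With $\eta=(2E-|\xi|^2)^{1/2}$, define
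$$
V^\pm=\int e^{i(\xi\cdot x'\pm\eta y-Et)}\,\frac{\widehat{\Pi f}}{2i\eta}\,dE\,d\xi,\qquad
V^0=y\,\alpha_0(1-\kappa y)\,(1-\Pi)f .
$$
The $V^\pm$ are free solutions in $\R^3$. The momenta of $v=V^+(0)$ satisfy $p_3<0$, and those of $V^-$ satisfy $p_3>0$. Since $dE=\eta\,d\eta$, Plancherel's theorem gives
\begin{equation}\label{vn}
\|v\|\le C_\chi\kappa^{-1/2}\|f\|_{L^2(dt\,dx')} .
\end{equation}

\begin{lemma}\label{test}
We have
$$
\Big|\iint\bar f\psi_0\,dx'dt\Big|\le2|\langle v,(S-1)\varphi\rangle|+2\int_\R|\langle LV^0,\psi-\psi_0\rangle_{\Omega_-}|\,dt .
$$
\end{lemma}

\begin{proof}
The function $V=V^+-V^-+V^0$ vanishes at $y=0$, has $\partial_yV=f$ there, and satisfies $LV=LV^0$. Integrate (\ref{green}) over $\R$. As $t\to-\infty$, $\psi-\psi_0\to0$. As $t\to\infty$, $1_{\Omega_-}V-e^{-itH_0}v\to0$ in $L^2(\R^3)$, so $\langle V,\psi-\psi_0\rangle_{\Omega_-}\to\langle v,(S-1)\varphi\rangle$.
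\end{proof}

Given a length $\ell\in[1/\kappa,1]$, we measure the non-propagating part of $f$ by
$$
D(f)=\sum_{j=0,1}\big\|(1+|\rho-1|/\ell)(1-\Pi)f^{(j)}\big\|_{L^2(dt\,dx')},
$$
where $f^{(0)}=f$ and $f^{(1)}=\kappa^{-2}(i\partial_t+\Delta_{x'}/2)f$. Since $V^0$ is supported in $y\le2/\kappa$,
\begin{equation}\label{LV}
\|(1+r/\ell)LV^0\|_{L^2(\R\times\Omega_-)}\lesssim\kappa^{1/2}D(f).
\end{equation}

Let $P$ be a continuous argument of $\psi_0$. Fix a nonzero $\Gamma\ge0$ in $C_0^\infty(-1,1)$. Our test functions are
\begin{equation}\label{f}
f=e^{iP}\,\Gamma\Big(\frac{\kappa(t+t_0)}{\sqrt\ell}\Big)f_0\Big(\frac{\rho-1}\ell\Big),\qquad f_0\in C_0^\infty(0,\infty).
\end{equation}
The parameters will be such that $f$ is supported in $\R\times\mathcal F$, $t_0\asymp1/\kappa$ and $\sqrt\ell/\kappa\le t_0/3$. Put
$$
Q=\kappa\ell,\qquad\nu^2=\ell^{3/2}/\kappa .
$$
Then $\|f\|=O(\nu)$. From here to the end of Section \ref{lower}, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $f_0$ and $\chi$.

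In the variables $X=(\kappa^2t,\kappa x')$, the operator $\Pi$ is convolution with a fixed Schwartz function. Where $y=0$, $-t\asymp1/\kappa$ and $\rho\lesssim1$, we have $|\tau|\gtrsim1/\kappa$ and $|R|\lesssim\kappa|\tau|$. By (\ref{free}), in that region
\begin{equation}\label{phase}
\nabla_XP=O(1),\qquad\nabla_X^2P,\ \nabla_X^3P=O(1/\kappa).
\end{equation}
It follows that $f^{(j)}=e^{iP}g_j$, with $g_j=O(1)$ and $\nabla_Xg_j=O(1/Q)$. If $\Lambda(X)$ is the distance from $X$ to the support of $f$, then for every $n$
\begin{equation}\label{tail}
(1-\Pi)f^{(j)}=O\big((1+\Lambda)^{-n}\big),\qquad\int_{|t|\ge2t_0}\|LV^0\|\,dt=O(\kappa^{-n}).
\end{equation}
We call $(E_P,\xi_P)=(-\partial_tP/\kappa^2,\ \nabla_{x'}P/\kappa)$ the local frequency.

\begin{lemma}\label{geo}
If $\chi(E_P,\xi_P)=1$ on the support of $f$, then $D(f)=O(\nu/Q)$.
\end{lemma}

\begin{proof}
Let $X$ be in the support of $f$. By (\ref{phase}), and as $Q\le\kappa$,
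$$
f^{(j)}(X-X')=f^{(j)}(X)\,e^{-i\nabla_XP(X)\cdot X'}+O\big((1+|X'|)^2/Q\big).
$$
Integration against the kernel of $\Pi$ gives $\Pi f^{(j)}(X)=f^{(j)}(X)+O(1/Q)$. If $X$ is outside the support, then $f^{(j)}(X-X')$ is $O(|X'|/Q)$ and vanishes for $|X'|<\Lambda(X)$. So $(1-\Pi)f^{(j)}=O(Q^{-1}(1+\Lambda)^{-n})$ everywhere. Integrating this bound proves the lemma.
\end{proof}

To locate the local frequency we use the real part of $L\psi_0/\psi_0=0$, together with (\ref{free}). For $y=0$ and $t<0$ they give
\begin{equation}\label{hj}
\kappa^2(2E_P-|\xi_P|^2)=(\partial_zP)^2-\frac{|Y|^2-3}{w^2},\qquad
\partial_zP=\frac{h|t|+k\sigma^4}{t^2+\sigma^4}\ge\min\Big(\frac h{|t|},\,k\Big).
\end{equation}

Suppose now that the lower bound in Theorem \ref{main} is false. Then there is a sequence of data $(k,\sigma,A)$, with $\sigma\le1$, along which
\begin{equation}\label{contra}
\E_S/N\to0 .
\end{equation}
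We pass to subsequences freely, and derive a contradiction in each of the possible cases.

\subsection{Large Exponents}

Assume that $\lambda\to\infty$. In (\ref{f}) take $\kappa=k$, $\ell=1/\lambda$ and $t_0=t_*$. By Lemma \ref{expo} we may suppose that $q/k\to q_0>0$ and $\ell/w(t_*)^2\to c_*>0$. On the support of $f$ we have $w/w(t_*)\to1$, and by (\ref{square})
$$
|\psi_0|=\pi^{-3/4}w^{-3/2}N\exp\Big(-\frac{\rho^2-1+q^2(t+t_*)^2}{2w^2}\Big).
$$
Since $\ell^{-3/4}\nu=k^{-1/2}$, there is a $c_1>0$, independent of $f_0$, such that
$$
\iint\bar f\psi_0=c_1N\nu k^{-1/2}\Big(\int_0^\infty\overline{f_0(s)}\,e^{-c_*s}ds+o(1)\Big).
$$

Consider the right side of Lemma \ref{test}. By (\ref{vn}), (\ref{contra}) and Lemma \ref{gauss}(4),
$$
|\langle v,(S-1)\varphi\rangle|\le\|v\|\big(\E_S+2\|1_{p_3<0}\hat\varphi\|\big)=o(N\nu k^{-1/2}).
$$
By Theorem \ref{up} and (\ref{LV}), the integral over $|t|\le T$ is $\lesssim\ell^{1/2}ND(f)$. By Theorem \ref{up} and (\ref{tail}), the integral over $|t|\ge T$ is $O(k^{-n}N)$ for every $n$. We conclude that
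\begin{equation}\label{key}
\Big|\int_0^\infty f_0(s)e^{-c_*s}ds\Big|\le C_1\liminf\ Q^{1/2}D(f)/\nu,
\end{equation}
with $C_1$ independent of $f_0$.

\emph{First case: $Q\to\infty$.} On the support of $f$ we have $\partial_zP\gtrsim k$ and $|Y|^2/w^2=O(\ell^{-2})=o(k^2)$. By (\ref{phase}) and (\ref{hj}), the local frequency eventually stays in a fixed compact subset of $\{2E>|\xi|^2\}$. Choose $\chi=1$ on that set. By Lemma \ref{geo} the right side of (\ref{key}) is zero. This is false for a nonzero $f_0\ge0$.

\emph{Second case: $Q\to Q_0\in[1,\infty)$.} Here the incident wave is evanescent. By (\ref{free}), $-\partial_tP={\rm Re}\,(3/2\tau-R^2/2\tau^2)$. Lemma \ref{expo} and (\ref{phase}) then show that $E_P\to q_0^2/2$. We may also suppose that $k^{-1}\partial_\rho P\to\xi_0\in\R$. These limits are uniform when $s=(\rho-1)/\ell$ and $t'=k(t+t_*)/\sqrt\ell$ stay bounded.

Choose $\chi$ with $\chi(q_0^2/2,\xi)=1$ for $|\xi|\le q_0/2$. For $p\in\R$ put $\xi(p)=\xi_0+p/Q_0$ and
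$$
M_j(p)=\Big(1-\chi\big(q_0^2/2,\,\xi(p)e_1\big)\Big)\Big(\frac{q_0^2-\xi(p)^2}2\Big)^j,\qquad j=0,1 .
$$
In the variables $X$, the radius of the circle $\rho=1$ and the duration of the factor $\Gamma$ both tend to infinity, and the phase becomes linear by (\ref{phase}). Passing to the limit in the convolution that defines $\Pi$, we obtain, for fixed $(t',s)$,
$$
e^{-iP}(1-\Pi)f^{(j)}\longrightarrow\Gamma(t')\,\big(M_j(-i\partial_s)f_0\big)(s).
$$
The bound (\ref{tail}) allows dominated convergence in $D(f)/\nu$. Writing $\hat f_0(p)=\int e^{-ips}f_0(s)ds$, we get from (\ref{key})
\begin{equation}\label{gap}
|\hat f_0(-ic_*)|\le C_2\sum_{j=0,1}\|M_j\hat f_0\|_{H^1(\R)}\qquad\mbox{for all }f_0\in C_0^\infty(0,\infty).
\end{equation}
By translation, truncation and smoothing, (\ref{gap}) extends to every $f_0$ supported in $[0,\infty)$ with $(1+s)f_0\in H^2(\R)$.

Both $M_j$ vanish on an interval $|p-p_0|\le\delta$, where $p_0=-Q_0\xi_0$ and $\delta>0$. Define $f_n$ by
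$$
\hat f_n(p)=(1+ip)^{-4}\exp\frac n{i(p-p_0)+1/n}.
$$
The exponential is bounded and analytic in ${\rm Im}\,p\le0$, and so is its derivative. By the Paley-Wiener theorem, $f_n$ is admissible in (\ref{gap}). For real $p$ with $|p-p_0|\ge\delta$, the exponent has real part at most $\delta^{-2}$ and derivative at most $n\delta^{-2}$ in modulus. Thus the right side of (\ref{gap}) is $O(n)$. The left side equals
$$
(1+c_*)^{-4}\exp\Big(n\,{\rm Re}\,\frac1{c_*+1/n-ip_0}\Big),
$$
which grows exponentially in $n$. This is a contradiction.

\subsection{Bounded Exponents}

Assume that $\lambda$ is bounded, so that $\E_S\to0$. Let $\kappa=k+1/\sigma$.

\emph{First case: $\kappa\to\infty$.} By (\ref{size}) we may suppose that either (i) $\sigma$ is bounded below and $k\to\infty$, or (ii) $\sigma\to0$ and $k\sigma$ is bounded. The constants below may depend on the sequence.

In (\ref{f}) take $\ell=1$, $t_0=3/\kappa$, and a nonzero $f_0\ge0$ supported in $(0,b-1)$. On the support of $f$ we have $w\asymp1$ and $|Y|\lesssim1$. Hence $\iint\bar f\psi_0\gtrsim1/\kappa$. Also $\partial_zP\gtrsim\kappa$ by (\ref{hj}), because $k\asymp\kappa$ in (i) and $\sigma^2\lesssim|t|$ in (ii). So $\chi$ can be chosen as Lemma \ref{geo} requires, and $D(f)=O(\kappa^{-3/2})$.

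Now (\ref{LV}) and (\ref{tail}) give $\int\|LV^0\|dt=O(\kappa^{-3/2})$, and (\ref{vn}) gives $\|v\|=O(1/\kappa)$. From Lemma \ref{test} and $\E\le2$ we obtain
\begin{equation}\label{last}
1\lesssim\E_S+\kappa|\langle v,\varphi\rangle|+o(1).
\end{equation}
In (i), $\|1_{p_3<0}\hat\varphi\|\to0$. In (ii), $\|1_{|x|>h}\varphi\|\to0$, and $v=O(\kappa^{-n})$ for $|x|\le h$. To see the last point, express $v$ in terms of $f$ and use $(\xi,\eta)$ as integration variables. The derivative of the phase in $\eta$ is $y+\eta t$. It is negative and bounded away from zero, since $y\le0$, $\eta\gtrsim\kappa$ and $t\le-2/\kappa$. So we can integrate by parts repeatedly. In both situations $\kappa\langle v,\varphi\rangle\to0$, which contradicts (\ref{last}).

\emph{Second case: $\kappa$ is bounded.} Two potentials with the same $e^{i\Phi}$ are related by a gauge factor that equals $1$ outside the convex hull of $K$. They therefore have the same $S$. We may thus take $A=\Phi A_1$, with $A_1$ fixed and $\Phi\in[0,2\pi]$, and suppose that $(k,\sigma,\Phi)$ converges to a point with $k\ge0$ and $\sigma>0$.

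The vectors $W_\pm\varphi$ depend continuously on these parameters. Indeed, use Cook's integral with a fixed smooth cutoff that vanishes near the convex hull of $K$. The integral converges uniformly, and $\Phi$ enters it only through $e^{itH}$, which is strongly continuous in $\Phi$. Hence $S\varphi=e^{i\Phi}\varphi$ at the limit point.

We use the stationary description of $S$ for compactly supported perturbations of the Laplacian (see \cite[Chapter 4]{dz} and \cite{ya}). For almost every $p>0$ there is a solution $u$ of $(H-p^2/2)u=0$, with the Dirichlet condition, that has the following behavior at infinity. Its incoming spherical wave is that of $\int_{S^2}e^{ip\omega\cdot x}\hat\varphi(p\omega)d\omega$. Its outgoing spherical wave is that of the same integral with $S\varphi$ in place of $\varphi$.

Since $\hat\varphi(p\omega)$ is a multiple of $e^{pk\sigma^2\omega_3}$, the first integral is a nonzero multiple of $(e^{ipR}-e^{-ipR})/R$. The branch of $R$ with ${\rm Re}\,R>0$ is real analytic off the disc $\{z=0,\ \rho\le k\sigma^2\}$. The functions $e^{\pm ipR}/R$ solve the Helmholtz equation there, and are respectively outgoing and incoming. By Rellich's uniqueness theorem, $u$ is a nonzero multiple of
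$$
(e^{i\Phi}e^{ipR}-e^{-ipR})/R
$$
for large $|x|$. By analyticity the same holds in all of $\Omega_-$. The Dirichlet condition now says that $e^{2ipR}=e^{-i\Phi}$ on $\mathcal F$. This is impossible, because $R$ is continuous and not constant on $\mathcal F$.

We have excluded (\ref{contra}) in every case. With (\ref{ES}) and Theorem \ref{up}, this proves Theorem \ref{main}.\qed

\section{Physical Interpretation of the Error Bounds}\label{phys}

By Lemma \ref{expo}, $\sqrt\lambda$ is the closest approach of the packet to the magnet, measured in units of the width that the packet has at that moment. The closest approach occurs at the inner edges, at the times $\pm t_*$.

For wide packets, $k\sigma^2/a\to\infty$, we have $\lambda\sim a^2/\sigma^2$. For narrow packets, $k\sigma^2/a\to0$, we have $\lambda\sim k^2\sigma^2a^2/(a^2+h^2)$. These limits correspond to the two sources of error identified in \cite{bw2}, the size of the packet and its opening angle. They show that the sharp values of the constants $0.98$ and $33/34$ of (\ref{old}) in these regimes are $1$ and $a^2/(a^2+h^2)$.

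The exponent is largest when the middle coefficient in (\ref{lam}) is smallest in modulus, that is, at
$$
\sigma_*^2=\sqrt{a^2+h^2}\,/k,\qquad\mbox{where}\qquad\lambda=k\big(\sqrt{a^2+h^2}-h\big).
$$
So if $\sigma_*\le a$, the least error among the widths $\sigma\le a$ is of the exact order $\exp\big(-k(\sqrt{a^2+h^2}-h)/2\big)$.

Let us compare Theorem \ref{expl} with (\ref{old}) for the experimental data.
\begin{itemize}
\item If $4.5\le k\sigma\le23$, then $0.9999k^2\sigma^2\le\lambda\le529$ by (\ref{size}). So $\B(\lambda)\le18000\,e^{-\lambda/2}$, which is less than the second term of (\ref{old}).
\item If $23/k\le\sigma\le a/22$, then $\lambda\ge483$ by (\ref{size}), and $\B(\lambda)<10^{-100}$.
\item If $a/22\le\sigma\le a/2$, the bound of part 2 is less than the first term of (\ref{old}).
\end{itemize}
The table gives some values for $a=1.75\times10^{-4}$ cm and $k=1.9842\times10^{10}\,{\rm cm}^{-1}$ (the $150$ keV value of \cite{bw2}), regarded as exact.

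\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
$\sigma$ (cm)&Bound (\ref{old})&Upper bound for $\E,\E_S$&Lower bound for $\E$\\ \hline
$5/k\approx2.5\times10^{-10}$&$0.96$&$1.6\times10^{-3}$&$10^{-21}$\\
$10^{-8}$&$10^{-100}$&$10^{-8542}$&$10^{-8564}$\\
$\sigma_*\approx9.4\times10^{-8}$&$10^{-100}$&$10^{-749705}$&$10^{-749730}$\\
$10^{-6}$&$10^{-100}$&$10^{-6643}$&$10^{-6666}$\\
$10^{-5}$&$9.5\times10^{-64}$&$1.7\times10^{-66}$&$10^{-82}$\\ \hline
\end{tabular}
\end{center}

\section{Conclusions}\label{conc}

In the model of \cite{bw2}, the single number $\lambda$ determines the accuracy of the Aharonov-Bohm Ansatz up to factors that depend only on the shape of the magnet. In particular, for $\sigma\le a$ the error tends to zero if and only if both $a/\sigma$ and $k\sigma$ tend to infinity. The order of the error is the same for every flux, including zero. It is therefore set by the scattering of the tail of the packet on the body of the magnet.

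\appendix
\section{Appendix. The Free Gaussian Packet near the Magnet}

We use the notation of Section \ref{upper}, with $\lambda$ large. Put
$$
\Psi=|\psi_0|+k^{-1}|\nabla\psi_0|,\quad Z_\ell=\{\rho\ge1-\ell,\ |z|\le h+\ell\},\quad Z_\ell'=Z_\ell\cap\{|z|\ge h-\ell\}.
$$

\begin{lemma}\label{gauss}
\mbox{}
\begin{enumerate}
\item There is an $\varepsilon=\varepsilon(h)>0$ such that $(1+\varepsilon)\lambda<k^2\sigma^2$, and $|Y|^2\ge(1+\varepsilon)\lambda$ on $Z$ for $|t|\ge T$.
\item The norm $\|\Psi(t)\|_{L^2(Z_\ell)}$ is $\lesssim N$ for all $t$, and it is negligible for $|t|\ge T$.
\item $\|m\Psi\|_{L^2([-2T,2T]\times Z_\ell')}\lesssim(\ell/k)^{1/2}N$.
\item There is a $c_0=c_0(h)\in(0,1)$ with the following property. Let $\varphi^\flat$ be the part of $\varphi$ with momenta $c_0k\le|p|\le2k$, and let $\varphi^\sharp=\varphi-\varphi^\flat$. Then $\|\varphi^\sharp\|$, $k^{-1}\|\nabla\varphi^\sharp\|$ and $\|1_{p_3<0}\hat\varphi\|$ are negligible.
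\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|t|\ge2t_*$ the last term of (\ref{square}) is at least
$$
\frac{q^2t^2}{4w^2}\ge\frac18\min\Big(\frac{q^2t^2}{\sigma^2},\,q^2\sigma^2\Big)\gtrsim\min(\sigma^{-2},k^2\sigma^2)\ge\lambda .
$$
By (\ref{size}), the first condition holds whenever $\varepsilon<h^2$.

(2) By (\ref{free2}) and $\lambda\le k^2\sigma^2$,
\begin{equation}\label{Psi}
\Psi^2\lesssim w^{-3}(1+|Y|^2/\lambda)e^{-|Y|^2}.
\end{equation}
The right side decreases with $|Y|$. Every point of $Z_\ell$ is within $2\ell$ of $Z$, and the center of the packet is at distance at least $1$ from $Z$. So $\mu=\min_{Z_\ell}|Y|^2$ satisfies $\mu\ge(1-4\ell)\min_Z|Y|^2\ge\lambda-4$. The set $Z_\ell$ is contained in a product $\{|Y'|\ge r_1,\ |Y_3|\ge r_2\}$ with $r_1^2+r_2^2=\mu$. The integral of (\ref{Psi}) over this product is $\lesssim(1+\mu/\lambda)e^{-\mu}$. Together with (1), this proves (2).

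(3) Let $\rho_+=\max(\rho,1)$ and $j=\big(\rho_+^2-1+q^2(|t|-t_*)^2\big)/w^2$. By (\ref{square}),
$$
\lambda+j=\big(\rho_+^2+(k|t|-h)^2\big)/w^2\ge w^{-2}.
$$
As in (2), $|Y|^2\ge(1-4\ell)(\lambda+j)\ge\lambda-4+j/2$ on $Z_\ell'$. Thus (\ref{Psi}) gives $\Psi^2\lesssim\lambda^{3/2}N^2e^{-j/4}$ there. For $|t|\le2T$ we have $w^2\lesssim\sigma^2+(k\sigma)^{-2}\lesssim\ell$, and so
$$
j\gtrsim(\rho_+-1)/\ell+k^2(|t|-t_*)^2/\ell .
$$
Integration in $x$ with the weight $m^2$ gives a factor $\ell^2$, and integration in $t$ gives a factor $\sqrt\ell/k$. The product is $\lambda^{3/2}N^2\ell^{5/2}/k=N^2\ell/k$.

(4) The momentum density is $(\sigma^2/\pi)^{3/2}e^{-\sigma^2|p-ke_3|^2}$. Choose $c_0$ with $(1-c_0)^2(1+h^2)>1$. All three quantities involve only momenta with $|p-ke_3|\ge(1-c_0)k$. For these, $\sigma^2|p-ke_3|^2\ge(1-c_0)^2(1+h^2)\lambda$ by (\ref{size}).
\end{proof}

\section{Appendix. The Resolvent near the Edges}

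\begin{lemma}\label{resolv}
Let $1/k\le\ell\le1$ and $\zeta=E\pm ik$, with $c_0^2k^2/4\le E\le3k^2$. On axially symmetric functions, and uniformly in $\Phi$,
$$
\|m^{-1}(\tH-\zeta)^{-1}m^{-1}\|\lesssim\ell/k,\qquad\|m^{-1}(\tH-\zeta)^{-1}\|\lesssim\ell^{1/2}/k .
$$
\end{lemma}

\begin{proof}
If $B$ is self-adjoint and $u=(B-\zeta)^{-1}\phi$, then $k\|u\|^2=|{\rm Im}\langle\phi,u\rangle|$. So for any such operator the first estimate implies the second, after taking adjoints.

We first prove the estimates for the Dirichlet operator $H_W=-\Delta/2$ in the plane sector $W$ of angle $3\pi/2$. Here $r$ is the distance to the vertex, which we place at the origin. Fix a real $g\in C_0^\infty(0,\infty)$ that equals $1$ near $[c_0^2/4,3]$, and write $g_k=g(H_W/k^2)$. The operator $(1-g_k^2)(H_W-\zeta)^{-1}$ has norm $\lesssim k^{-2}\le\ell/k$.

Expand $\phi\in C_0^\infty(W)$ in a normalized sine series in the angle, with coefficients $\phi_n(r)$, and set
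$$
\tilde\phi(E)=\Big(\int_0^\infty J_{2n/3}(\sqrt{2E}\,r)\,\phi_n(r)\,r\,dr\Big)_{n\ge1}.
$$
This map extends to a unitary operator that turns $H_W$ into multiplication by $E$. Integration by parts shows that it sends ${\rm div}(x\phi)$ to $-2E\,\partial_E\tilde\phi$. Moreover, $\|g_k\,{\rm div}\|=\|\nabla g_k\|\lesssim k$. Hence $G_\phi(E)=g(E/k^2)\tilde\phi(E)$ satisfies
$$
\|G_\phi\|\lesssim\|\phi\|,\qquad\|G_\phi'\|\lesssim k^{-2}\|\phi\|+k^{-1}\|r\phi\|\lesssim(\ell/k)\|m\phi\| .
$$
By the Cauchy-Schwarz inequality, the Fourier transform of $G_\phi$ has $L^1$ norm $\lesssim(\|G_\phi\|\,\|G_\phi'\|)^{1/2}\lesssim(\ell/k)^{1/2}\|m\phi\|$. For two such functions $\phi$ and $\phi'$, Young's inequality now gives
$$
|\langle\phi',g_k^2(H_W-\zeta)^{-1}\phi\rangle|\le\int_\R\Big|\int e^{-itE'}\langle G_{\phi'}(E'),G_\phi(E')\rangle\,dE'\Big|\,dt\lesssim\frac\ell k\|m\phi'\|\,\|m\phi\| .
$$
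This proves both estimates for $H_W$.

Now let $u=(\tH-\zeta)^{-1}\phi$, with $\phi$ axially symmetric, and put $\Theta=|\langle\phi,u\rangle|^{1/2}$. The real and imaginary parts of $\langle\phi,u\rangle$ give
$$
k^{1/2}\|u\|+k^{-1/2}\|\nabla u\|_{L^2(\Omega\setminus\Sigma)}\lesssim\Theta .
$$
In the $(\rho,z)$ plane, $\Omega$ coincides with a copy of $W$ in a small fixed disc about either corner $(1,\pm h)$. We take this disc to avoid the axis and the plane $z=0$. Let $\omega$ be a smooth cutoff, supported in the disc and equal to $1$ near the corner. Then $\omega\rho^{1/2}u\in D(H_W)$, and
$$
(H_W-\zeta)\,\omega\rho^{1/2}u=\omega\rho^{1/2}\phi+\phi_1,\qquad\|\phi_1\|\lesssim\|u\|+\|\nabla u\|\lesssim k^{1/2}\Theta .
$$
Apply the first estimate for $H_W$ to the first term, and the second estimate to $\phi_1$. Away from the two corners use $m^{-1}\lesssim\ell$. We obtain
$$
\|m^{-1}u\|\lesssim(\ell/k)\|m\phi\|+(\ell/k)^{1/2}\Theta .
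$$
Since $\Theta^2\le\|m\phi\|\,\|m^{-1}u\|$, it follows that $\|m^{-1}u\|\lesssim(\ell/k)\|m\phi\|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ah} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. {\bf 30} (1976) 1--38.
\bibitem{ab} Y. Aharonov and D. Bohm, Significance of electromagnetic potentials in the quantum theory, Phys. Rev. {\bf 115} (1959) 485--491.
\bibitem{bw1} M. Ballesteros and R. Weder, High-velocity estimates for the scattering operator and Aharonov-Bohm effect in three dimensions, Comm. Math. Phys. {\bf 285} (2009) 345--398, arXiv:0711.2569.
\bibitem{bw2} M. Ballesteros and R. Weder, The Aharonov-Bohm effect and Tonomura et al. experiments: Rigorous results, J. Math. Phys. {\bf 50} (2009) 122108, arXiv:0903.2609.
\bibitem{bw3} M. Ballesteros and R. Weder, Aharonov-Bohm effect and high-velocity estimates of solutions to the Schr\"odinger equation, Comm. Math. Phys. {\bf 303} (2011) 175--211, arXiv:1004.0523.
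\bibitem{bmw} D. Baskin, J. L. Marzuola and J. Wunsch, Strichartz estimates on exterior polygonal domains, arXiv:1211.1211.
\bibitem{bl} E. Bl{\aa}sten and H. Liu, On corners scattering stably and stable shape determination by a single far-field pattern, arXiv:1611.03647.
\bibitem{bps} E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, Corners always scatter, Comm. Math. Phys. {\bf 331} (2014) 725--753.
\bibitem{de} G. A. Deschamps, Gaussian beam as a bundle of complex rays, Electron. Lett. {\bf 7} (1971) 684--685.
\bibitem{dz} S. Dyatlov and M. Zworski, Mathematical Theory of Scattering Resonances, Amer. Math. Soc., 2019.
\bibitem{ew} V. Enss and R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. {\bf 36} (1995) 3902--3921.
\bibitem{es} G. Eskin, A simple proof of magnetic and electric Aharonov-Bohm effects, arXiv:1407.5229.
\bibitem{ko} P. Koosis, The Logarithmic Integral I, Cambridge Univ. Press, 1988.
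\bibitem{mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. {\bf 78} (1981) 391--408.
\bibitem{ni} U. Niederer, The maximal kinematical invariance group of the harmonic oscillator, Helv. Phys. Acta {\bf 46} (1973) 191--200.
\bibitem{t1} A. Tonomura et al., Observation of Aharonov-Bohm effect by electron holography, Phys. Rev. Lett. {\bf 48} (1982) 1443--1446.
\bibitem{t2} A. Tonomura et al., Evidence for Aharonov-Bohm effect with magnetic field completely shielded from electron wave, Phys. Rev. Lett. {\bf 56} (1986) 792--795.
\bibitem{ya} D. R. Yafaev, Mathematical Scattering Theory: Analytic Theory, Amer. Math. Soc., 2010.
\end{thebibliography}

\end{document}
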